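# A short proof of centralizer rigidity for discretized geodesic flows and circle extensions of toral automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damjanović, Wilkinson and Xu classified the centralizers of volume-preserving perturbations of two families of partially hyperbolic maps with one-dimensional center. We give a short proof of both theorems. It uses no disintegration of volume, no Pesin theory and no global rigidity theorem. It also removes the spectral hypothesis from the theorem on geodesic flows, and proves their conjecture that the small centralizers in the toral theorem are virtually trivial.

## 1. Results

Manifolds are connected, and smooth means $C^\infty$. For $1\le s\le\infty$, let $Z_s(f)$ be the centralizer of $f$ in $\mathrm{Diff}^s(M)$. It is *virtually trivial* if it contains $\langle f\rangle$ with finite index. We consider two settings.

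- **(G)** $M=T^1X$ for a closed negatively curved manifold $X$, and $f_0$ is the time-$t_0$ map of the geodesic flow, $t_0\ne0$.
- **(T)** $M=\mathbb T^n\times\mathbb T$ and $f_0(x,t)=(Ax,t+\rho_0(x))$. Here $\rho_0:\mathbb T^n\to\mathbb R$ is smooth, and $A\in\mathrm{SL}(n,\mathbb Z)$ is hyperbolic with irreducible characteristic polynomial. Let $\ell_0+1$ be the number of eigenvalues of $A$ up to complex conjugation.

Let $r_0\in[1,\infty)$ be the infimum of those $r$ for which $f=f_0$ satisfies, for some $m\ge1$,

$$\sup_x\|D_xf^m\|\,\|(D_xf^m|E^u)^{-1}\|^r<1,\qquad \sup_x\|D_xf^{-m}\|\,\|(D_xf^{-m}|E^s)^{-1}\|^r<1.\tag{1}$$

In (G), $r_0$ depends only on $X$. In (T), it is the ratio of the fastest to the slowest unstable exponent of $A$, or the same ratio for the stable exponents, whichever is larger. In both cases it is at most the threshold used in [DWX].

**Theorem A.** *In setting (G), let $r>r_0$ and let $f\in\mathrm{Diff}^\infty_{\rm vol}(M)$ be sufficiently $C^1$-close to $f_0$. Then $Z_1(f)$ preserves volume. Either $Z_r(f)$ is virtually trivial, or $f$ is the time-one map of a smooth volume-preserving flow, and this flow is a finite-index subgroup $\mathbb R\subset Z_s(f)$ for every $s\ge1$.*

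**Theorem B.** *In setting (T), let $r>r_0$ and let $f\in\mathrm{Diff}^\infty_{\rm vol}(M)$ be ergodic and sufficiently $C^1$-close to $f_0$. Then $Z_1(f)$ preserves volume, and one of the following holds.*

1. *$Z_r(f)$ is virtually trivial.*
2. *$Z_s(f)$ is virtually $\mathbb Z\times\mathbb T$ for all $s\ge r$, and $f$ is smoothly conjugate to $(x,t)\mapsto(\bar f x,t+\rho(x))$, with $\bar f\in\mathrm{Diff}^\infty_{\rm vol}(\mathbb T^n)$ Anosov and $\rho$ smooth. Either $\bar f$ is not smoothly conjugate to $A$, or $\rho$ is not smoothly cohomologous to a constant.*
3. *$Z_s(f)$ is virtually $\mathbb Z^{\ell_0}\times\mathbb T$ for all $s\ge1$, and $f$ is smoothly conjugate to $(x,t)\mapsto(Ax,t+\theta)$ with $\theta$ irrational.*

### Previous results

Theorems A and B contain the main theorems of Damjanović, Wilkinson and Xu [DWX, Theorems 1–4]. Their Theorem A assumes that the geodesic flow is 2-bunched or has narrow band spectrum. In case 1 of their Theorem B, the centralizer is virtually $\mathbb Z^\ell$ with $1\le\ell\le\max(1,\ell_0-1)$, and they conjecture that it is virtually trivial.

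Their proofs start from the Avila–Viana–Wilkinson dichotomy for the disintegration of volume [AVW]. The geodesic case also uses theorems of Paulin and Sela, and mapping class groups. The toral case uses Pesin theory, a construction of partially hyperbolic elements in every Weyl chamber, thermodynamic formalism and rigidity of solvable circle actions. It also uses two global rigidity theorems: that of Rodriguez Hertz and Wang [RW], and one for partially hyperbolic actions quoted in their appendix.

Barthelmé and Gogolev [BG] treated discretized Anosov flows in dimension three. Z. W. Wang [W] removed volume preservation from these flow results, using accessibility, smooth holonomies and normal forms. We do not treat that extension. Sandfeldt [S] proved related results on 2-step nilmanifolds. I know of no other proof of the toral theorem.

### What is new

The proof below uses none of the tools listed in the description of [DWX] above, and no lemma of that paper. Beyond textbook facts, it uses normal hyperbolicity and Journé's lemma. Theorem A also uses stable accessibility and an inequality from coarse hyperbolic geometry. Theorem B also uses normal forms. There are three steps.

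- Mean displacement along the center embeds the symmetries fixing every center leaf, suitably lifted, in $\mathbb R$ (§3).
- If the image is dense, one a priori estimate shows that rescaled small symmetries converge to a smooth vector field (§5).
- In (T), two symmetries that are independent in homology force the semiconjugacy to $A$ to be polynomial in normal form charts, and hence smooth (§6).

The two improvements over [DWX] need no separate argument. To my knowledge both are new.

Several ideas are borrowed. Section 5 combines a Lasota–Yorke inequality with a rescaling argument in the style of Bochner and Montgomery. The use of elements that are nearly isometric in one direction follows Katok–Spatzier [KS2] and Kalinin–Katok [KaK]. Normal forms are combined with density of linear leaves in [GKS]. The observation that symmetries coarsely preserve center length is from [DWX]. Lemma 5 is the classical argument of Adler–Palais and Franks, and the Fourier argument in §7 is from [KS1].

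## 2. Background

Decreasing $r$, we assume that it is finite and not an integer. Condition (1) is $C^1$-open, so $f$ satisfies it.

**Invariant foliations** [HPS]. The map $f$ has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ and invariant foliations $W^s,W^u,W^c,W^{cs},W^{cu}$. For $*=s,u$, the foliations $W^*$ and $W^c$ subfoliate $W^{c*}$. The leaves of $W^s$ and $W^u$ are uniformly smooth, and those of $W^c$ are uniformly $C^2$. A homeomorphism $h$ close to the identity sends center leaves of $f$ to those of $f_0$ and conjugates the actions on leaves.

There is $\kappa<1$ such that $y\in W^s(x)$ if and only if $d(f^mx,f^my)=O(\kappa^m)$, and similarly for $W^u$. Hence bi-Lipschitz homeomorphisms commuting with $f$ preserve $W^s$ and $W^u$.

Let $U$ be a continuous unit vector field spanning $E^c$, and let $\xi_t$ be its flow along the center leaves. In (G), $f(x)=\xi_{\tau_f(x)}(x)$ for a continuous, nowhere zero function $\tau_f$.

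**Journé's lemma** [J]. A continuous function that is uniformly smooth along two complementary transverse foliations with uniformly smooth leaves is smooth, with uniform bounds. Suppose that

$$\sup_{m\in\mathbb Z}\|Df^m|E^c\|<\infty.\tag{2}$$

Then $f$ is normally hyperbolic to every order, so $W^c$ and $W^{cu}$ have uniformly smooth leaves [HPS]. Applying Journé's lemma inside the leaves of $W^{cu}$, and then to $W^{cu}$ and $W^s$, gives:

> **(J)** If (2) holds, a continuous function that is uniformly smooth along $W^s$, $W^c$ and $W^u$ is smooth.

**Invariant functions.** Every continuous $f$-invariant function is constant. In (T) this follows from ergodicity. In (G), such a function is constant on stable and unstable leaves, and $f$ is *accessible*: any two points are joined by a chain of such leaves. Indeed, $f_0$ is accessible because the flow is contact [KK], and accessibility is $C^1$-open for one-dimensional center [D].

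The Jacobian of any $g\in Z_1(f)$ is a continuous invariant function. Therefore $Z_1(f)$ preserves volume.

**The semiconjugacy in (T).** Let $P(x,t)=x$ and $\pi=P\circ h$. Then $\pi f=A\pi$, and the fibers of $\pi$ are the center circles. Let $\mathbb R^n=V^s\oplus V^u$ be the hyperbolic splitting of $A$.

The map $\pi$ sends $W^u(x)$ into $\pi(x)+V^u$. By transversality it is injective on unstable plaques of a fixed size. By invariance of domain and compactness, this map between leaves is a covering, hence a homeomorphism.

For $v\in V^u$, write $x+v$ for the point of $W^u(x)$ over $\pi(x)+v$. This is a continuous action of $V^u$ on $M$. Define an action of $V^s$ in the same way. The two actions need not commute.

## 3. Symmetries that fix the center leaves

Let $G$ be the set of continuous functions $\tau:M\to\mathbb R$ for which

$$g_\tau(x)=\xi_{\tau(x)}(x)$$

is a volume-preserving bi-Lipschitz homeomorphism commuting with $f$. It is a group under $\tau*\tau'=\tau\circ g_{\tau'}+\tau'$. Put $G_s=\{\tau\in G:g_\tau\in Z_s(f)\}$. Since volume is preserved,

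$$I(\tau)=\int\tau\,d\mathrm{vol}$$

is a homomorphism $G\to\mathbb R$. The map $t\mapsto t+\tau(\xi_tx)$ lifts a homeomorphism of a center leaf and has bounded displacement, so it is increasing.

**Lemma 1.** *For any sequence $\tau_k\in G$, the set $\{x:\tau_k(x)\to0\}$ is saturated by $W^s$ and by $W^u$.*

*Proof.* Suppose $\tau_k(x)\to0$. Take a $W^s$-foliation box of uniform size around $x$, in which center arcs meet each stable plaque at most once. Let $y_t$, $0\le t\le1$, be a short path in the plaque of $x$, with $y_0=x$.

If $\tau_k(y_1)\not\to0$, then for a small $\varepsilon>0$ and along a subsequence there is a first time $t_k$ with $|\tau_k(y_{t_k})|=\varepsilon$. The path $g_{\tau_k}(y_t)$, $t\le t_k$, stays in the box and in one stable leaf. Hence it lies in the plaque of $g_{\tau_k}(x)$.

Since $g_{\tau_k}(x)\to x$, in the limit we get a center arc of length $\varepsilon$ with both ends in the plaque of $x$. This is impossible. The argument for $W^u$ is the same. ∎

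**Lemma 2.** *(a) A nonzero $\tau\in G$ vanishes nowhere. Consequently $I$ is injective, and $I(\tau')<I(\tau)$ implies $\tau'<\tau$.*

*(b) If $I(\tau_k)$ decreases to $0$, then $\tau_k\to0$ uniformly.*

*Proof.* (a) Suppose $\tau$ has a zero. By Lemma 1 for a constant sequence, its zero set is saturated by $W^s$ and $W^u$. In (G), accessibility gives $\tau=0$.

In (T), the zero set meets every center circle, because $V^s+V^u=\mathbb R^n$. On each circle, $g_\tau$ preserves orientation and has a fixed point, so its recurrent points are fixed. Poincaré recurrence gives $g_\tau=\mathrm{id}$. Thus $\tau$ is an integer multiple of the length of the center circle, and $\tau=0$ by continuity.

For the last assertion, write $\tau=\tau''*\tau'$. Then $\tau-\tau'=\tau''\circ g_{\tau'}$ has constant sign.

(b) By (a), $\tau_k$ decreases to a function $\tau_\infty\ge0$ with integral zero. Suppose $\tau_\infty(x)=c>0$. For $0\le t<c$, monotonicity gives $t+\tau_k(\xi_tx)\ge c$, so $\tau_\infty>0$ on a center arc. Saturate this arc by stable plaques and then by unstable plaques. By Lemma 1, $\tau_\infty>0$ on an open set, a contradiction. So $\tau_\infty=0$, and Dini's theorem applies. ∎

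A *center field* is a Lipschitz, divergence-free, $f$-invariant vector field $Y\not\equiv0$ tangent to $E^c$.

**Lemma 3.** *A center field has no zeros, and its flow satisfies $\{\varphi_t:t\in\mathbb R\}=\{g_\tau:\tau\in G\}$.*

*Proof.* By uniqueness of solutions, the orbits lie in center leaves. Thus $\varphi_t=g_{\tau_t}$, where $\tau_t=\int_0^t\langle Y,U\rangle\circ\varphi_s\,ds$ belongs to $G$. By Lemma 2(a), $Y$ has no zeros. Hence $I(\tau_t)=ct$ with $c\ne0$. Since $I$ is injective, the $\tau_t$ exhaust $G$. ∎

## 4. The action on the set of center leaves

**Lemma 4.** *In (G), $\{g_\tau:\tau\in G_s\}$ has finite index in $Z_s(f)$ for every $s\ge1$.*

*Proof.* Let $\Gamma=\pi_1X$, which has no nontrivial normal cyclic subgroup. The kernel of $\pi_1M\to\Gamma$ is trivial or cyclic, so it is characteristic. Hence each $g\in Z_s(f)$ has a lift $\hat g$ to $T^1\tilde X$. It induces an automorphism $g_*\gamma=\hat g\gamma\hat g^{-1}$ of $\Gamma$.

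Let $\hat f=\xi_{\tau_f}$ on $T^1\tilde X$. As $\Gamma$ has trivial center, this is the only lift of $f$ commuting with $\Gamma$. Therefore $\hat g\hat f\hat g^{-1}=\hat f$.

Two points $x,y$ lie on the same lifted center leaf if and only if

$$\sup_{m\in\mathbb Z}d(\hat f^mx,\hat f^my)<\infty.\tag{3}$$

Indeed, on a common leaf, $y$ lies between two iterates of $x$, which gives (3). Conversely, (3) forces the geodesics corresponding to $x$ and $y$ under $h$ to have the same forward and backward endpoints. Since $\hat g$ is bi-Lipschitz, it therefore permutes the center leaves.

Each $\gamma\in\Gamma$ preserves a center leaf. Choose $x$ on that leaf, and $m(\gamma)$ such that $\gamma x$ lies between $\hat f^{-m(\gamma)}x$ and $\hat f^{m(\gamma)}x$. Applying $\hat g$ shows that the translation length $\ell$ on $\tilde X$ satisfies

$$\ell(g_*\gamma)\le m(\gamma)\max|\tau_f|.$$

This bound does not depend on $g$.

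For a finite set $S$ of isometries of a geodesic $\delta$-hyperbolic space, [BF, Theorem 1.4] gives

$$\inf_o\max_{\gamma\in S}d(o,\gamma o)\le\max_{\gamma\in S\cup S^2}\ell(\gamma)+K\delta,$$

with $K$ an absolute constant. Apply this to the image under $g_*$ of a fixed finite generating set. After changing the lift $\hat g$, the point $o$ lies in a fixed compact fundamental domain. There are then only finitely many possibilities for $g_*$. So the image of $Z_s(f)$ in $\mathrm{Out}(\Gamma)$ is finite.

An element of the kernel has a lift $\hat g$ commuting with $\Gamma$, hence at bounded distance from the identity. By (3), $\hat gx$ lies on the center leaf of $x$. The lifted center foliation is topologically a product with leaves $\mathbb R$. Thus the signed center distance from $x$ to $\hat gx$ is continuous and $\Gamma$-invariant. It descends to the required $\tau$. ∎

**Lemma 5.** *In (T), there is a finite-index subgroup $Z'_s\subset Z_s(f)$ containing $f$ whose elements $g$ act on $\pi_1M$ as $L_g\oplus1$, with $L_gA=AL_g$, and satisfy*

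$$\pi g=L_g\pi,\qquad g(x+v)=gx+L_gv\quad(v\in V^s\cup V^u).$$

*The kernel of $g\mapsto L_g$ is $\{g_\tau:\tau\in G_s\}$.*

*Proof.* The action of $g\in Z_s(f)$ on $\pi_1M$ commutes with $A\oplus1$, so it has the form $L_g\oplus(\pm1)$. On universal covers, $u=\tilde\pi\tilde g-L_g\tilde\pi$ is periodic and satisfies $u\circ\tilde f=Au+c$ for a constant $c$. Since $A$ is hyperbolic and $u$ is bounded, $u$ is constant.

So $g$ covers an affine map commuting with $A$. This map permutes the finitely many fixed points of $A$. Let $Z'_s$ consist of those $g$ for which it fixes $0$ and the sign is $+1$. The displayed formulas follow.

If $g\in Z'_s$ and $L_g=1$, some lift of $g$ commutes with deck transformations and preserves each lifted center line. Its signed displacement is the required $\tau$. ∎

## 5. Small symmetries generate a smooth flow

**Proposition 6.** *If $I(G_r)$ is dense in $\mathbb R$, there is a smooth center field.*

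*Proof.* Fix a finite atlas of foliation boxes for $W^u$. Let $\mathcal B^q$ be the Banach space of continuous vector fields on $M$ that are uniformly $C^q$ along the plaques. Write $\|\cdot\|_q$ for its norm, so that $\|\cdot\|_0$ is the supremum norm.

*Step 1: a Lasota–Yorke inequality.* There is $\lambda<1$ such that, for every noninteger $q\ge r$ and every $m\ge1$,

$$\|f^m_*\eta\|_q\le C_q\lambda^m\|\eta\|_q+C_{q,m}\|\eta\|_0.\tag{4}$$

To see this, let $j=\lfloor q\rfloor$ and differentiate $f^m_*\eta=(Df^m\eta)\circ f^{-m}$ along a plaque $j$ times. The only term containing $D^j\eta$ is

$$(Df^m\circ f^{-m})\,(D^j\eta\circ f^{-m})\,(Df^{-m}|E^u)^{\otimes j}.$$

For pairs of points closer than a distance depending on $m$, its $(q-j)$-Hölder quotient is at most

$$C_q\sup_x\big(\|D_xf^m\|\,\|(D_xf^m|E^u)^{-1}\|^q\big)\,\|\eta\|_q+C_{q,m}\|\eta\|_j.$$

By (1) and submultiplicativity, the supremum is $O(\lambda^m)$. The other terms and the other pairs of points contribute at most $C_{q,m}\|\eta\|_j$. Interpolation, $\|\eta\|_j\le\delta\|\eta\|_q+C_\delta\|\eta\|_0$, now gives (4).

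*Step 2: the supremum norm of a small symmetry controls its derivatives.* Let $\tau\in G_r$ be uniformly small. Write $g=g_\tau$ as $g(x)=\exp_x\eta(x)$, and put $\varepsilon=\|\eta\|_0$. Fix $m$ with $C_r\lambda^m\le1/4$. The relation $gf^m=f^mg$ reads

$$\eta(f^mx)=\exp_{f^mx}^{-1}f^m(\exp_x\eta(x))=D_xf^m\,\eta(x)+b(x,\eta(x))\big(\eta(x),\eta(x)\big),\tag{5}$$

where $b$ is a smooth family of bilinear maps. We use the standard Hölder estimates [AG, Chapter II]

$$\|uv\|_r\le C(\|u\|_0\|v\|_r+\|u\|_r\|v\|_0),\qquad\|b(\cdot,\eta)\|_r\le C(1+\|\eta\|_r).$$

They bound the last term of (5) by $C\varepsilon\|\eta\|_r$. With (4), we get

$$\|\eta\|_r\le(\tfrac14+C\varepsilon)\|\eta\|_r+C\varepsilon.$$

Since $\|\eta\|_r$ is finite, $\|\eta\|_r\le C\varepsilon$ for small $\varepsilon$, with $C$ independent of $g$. The same bound holds along $W^s$.

In charts we thus have $Dg=\mathrm{id}+O(\varepsilon)$ on $E^s\oplus E^u$. The center leaves are uniformly $C^2$, so

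$$Dg\,U(x)=a(x)U(gx)=a(x)\big(U(x)+O(\varepsilon)\big),\qquad a(x)>0.$$

As $g$ preserves volume, $a=1+O(\varepsilon)$. Therefore $\|\eta\|_{C^1(M)}\le C\varepsilon$.

*Step 3: the limit.* By density and Lemma 2, there are positive $\tau_k\in G_r$ tending uniformly to zero. Define $g_k,\eta_k,\varepsilon_k$ as in Step 2. A subsequence of $\eta_k/\varepsilon_k$ converges uniformly to a Lipschitz field $Y$ with $\|Y\|_0=1$. It is tangent to $E^c$ and uniformly $C^r$ along $W^u$ and $W^s$.

Equation (5) with $m=1$ gives $f_*Y=Y$. For every smooth function $u$,

$$\int Yu\,d\mathrm{vol}=\lim_k\varepsilon_k^{-1}\int(u\circ g_k-u)\,d\mathrm{vol}=0.$$

So $Y$ is a center field. It has no zeros by Lemma 3, and its invariance gives (2).

*Step 4: smoothness.* Fix a noninteger $q>r$. Let $S_\delta$ be convolution at scale $\delta$ along unstable plaques, patched by a partition of unity. It maps $\mathcal B^0$ into $\mathcal B^q$ and is bounded on $\mathcal B^r$ and $\mathcal B^q$ uniformly in $\delta$. Also $\|\eta-S_\delta\eta\|_0\le C\delta\|\eta\|_1$.

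Choose $m$ large and then $\delta$ small. By (4), $R=f^m_*(1-S_\delta)$ has norm at most $1/2$ on both $\mathcal B^r$ and $\mathcal B^q$. From $Y=RY+f^m_*S_\delta Y$ we get

$$Y=\sum_{i\ge0}R^if^m_*S_\delta Y\in\mathcal B^q.$$

Thus $Y$ is uniformly smooth along $W^u$, and likewise along $W^s$. The same holds for $U=\pm Y/|Y|$. By (2) the center leaves are uniformly smooth, so $U$ is uniformly smooth along them too. By (J), $U$ is smooth.

Write $Y=\beta U$. In a smooth flow box $(t,z)$ for $U$, let $\nu$ be the density of volume. Since $Y$ is divergence-free, $\beta\nu$ does not depend on $t$. So $Y$ is uniformly smooth along $W^c$, and (J) shows that $Y$ is smooth. ∎

**Proof of Theorem A.** The subgroup $I(G_r)\subset\mathbb R$ contains $I(\tau_f)\ne0$. If it is discrete, then $G_r$ is cyclic, and $Z_r(f)$ is virtually trivial by Lemma 4.

Otherwise it is dense, and Proposition 6 gives a smooth center field. By Lemmas 3 and 4, its flow contains $f$ and has finite index in every $Z_s(f)$. The flow is faithful because some center leaves are not closed. Rescaling time makes $f$ its time-one map. ∎

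## 6. Two independent symmetries make $\pi$ smooth

From now on we are in setting (T). The rational matrices commuting with $A$ form the field $\mathbb Q[A]$. By Dirichlet's unit theorem, the centralizer of $A$ in $\mathrm{GL}(n,\mathbb Z)$ is finitely generated abelian of rank $\ell_0$. It contains

$$\mathcal L=\{L_g:g\in Z'_r\}.$$

Write $\mathbb R^n=\bigoplus\Lambda_i$, where $\Lambda_i\cong\mathbb R$ or $\mathbb C$ and each $L\in\mathcal L$ acts on $\Lambda_i$ by a scalar $\sigma_i(L)$. We use the corresponding Euclidean norm.

**Proposition 7.** *If $\mathcal L$ has rank at least two, then $\pi$ is a smooth submersion.*

The center direction is handled by the following lemma, which concerns $f$ alone.

**Lemma 8.** *Let $V\ne0$ be an $A$-invariant subspace of $V^s$ or of $V^u$. A continuous $V$-invariant map $\Psi$ from $M$ to a metric space is constant on unstable leaves.*

*Proof.* Composing with distance functions, we may assume that $\Psi$ is real-valued. Consider the invariant circle $\mathcal C=\pi^{-1}(0)$. By irreducibility $V$ is dense in $\mathbb T^n$, so $\mathcal C+V$ is dense in $M$. Hence

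$$\sup_M|u|=\sup_{\mathcal C}|u|\quad\text{for every continuous }V\text{-invariant }u.\tag{6}$$

This class of functions is preserved by composition with $f^{\pm1}$. We claim that $\Psi\circ f^{-m_k}\to\Psi$ uniformly for some $m_k\to\infty$.

If the $C^2$ diffeomorphism $f|\mathcal C$ has irrational rotation number, Denjoy's theorem gives $f^{-m_k}\to\mathrm{id}$ uniformly on $\mathcal C$. The claim follows from (6).

Otherwise, let $q$ be the common period of its periodic points, and put $u=|\Psi\circ f^q-\Psi|$. Every invariant measure on $\mathcal C$ is carried by the periodic points, where $u=0$. So the Birkhoff averages of $u$ tend to zero uniformly on $\mathcal C$, and by (6) on $M$. Thus $\int u\,d\mathrm{vol}=0$ and $u=0$. The claim holds with $m_k=kq$.

Finally, for $y\in W^u(x)$,

$$\Psi(x)-\Psi(y)=\lim_k\big(\Psi(f^{-m_k}x)-\Psi(f^{-m_k}y)\big)=0.\qquad∎$$

### Normal forms

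Let $0<\chi_1<\dots<\chi_p$ be the positive exponents of $A$. Write $V^u=V^1\oplus\dots\oplus V^p$, with $|Av|=e^{\chi_a}|v|$ on $V^a$. Superscripts such as $v^a$, $v^{<a}$ and $V^{>a}$ denote components and their sums.

The map $DP$ conjugates $Df_0|E^u$ to $A|V^u$. So for any $\varepsilon>0$, a map $f$ close to $f_0$ has a continuous invariant splitting $E^u=E^1\oplus\dots\oplus E^p$ with

$$e^{\chi_a-\varepsilon}|z|\le|Df\,z|\le e^{\chi_a+\varepsilon}|z|\qquad(z\in E^a)$$

in a suitable metric. Call a map between such graded spaces *triangular* if its $a$-th component is an invertible linear function of $z^a$ plus a polynomial in $z^{<a}$.

We use the following consequence of [K, Theorem 4.6 (1), (3), (4)], applied to $f^{-1}$. That theorem builds on work of Guysinsky–Katok and Kalinin–Sadovskaya.

> **Normal forms.** Let $r>\chi_p/\chi_1$, and let $\varepsilon$ be small in terms of $r$ and the $\chi_a$. There are smooth diffeomorphisms $H_x:W^u(x)\to E^u_x$ with $H_x(x)=0$ and $D_xH_x=\mathrm{id}$. They depend continuously on $x$ in the $C^\infty$ topology on leaf balls. For $g\in Z_r(f)$ and $y\in W^u(x)$, the maps $H_{gx}\circ g\circ H_x^{-1}$ and $H_y\circ H_x^{-1}$ are triangular, of degree at most $\chi_p/\chi_1$.

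We also take $\varepsilon<\chi_1/2$.

Write $\Delta_vu=u(\cdot+v)-u$. We use an elementary fact about polynomials. If $u$ is continuous and $\Delta_v^Du=0$ for all multiples $v$ of the vectors of a basis, then $u$ is a polynomial of degree less than $D$ in each coordinate. Indeed, on each coordinate line it agrees with one such polynomial on every $2^{-j}\mathbb Z$. Note also that a continuous family of polynomials of bounded degree has continuous coefficients.

### Proof of Proposition 7

Define $\phi_x:V^u\to E^u_x$ by $\phi_x(v)=H_x(x+v)$. We show that $\phi_x$ is triangular, with degree bounded independently of $x$.

Assume inductively that its first $a-1$ components have this form. They then vanish on $V^a$. Put

$$\psi_x=\phi^a_x|_{V^a}:V^a\to E^a_x.$$

The normal forms give two relations. For $g\in Z'_r$,

$$\psi_{gx}\circ L_g=B_{g,x}\circ\psi_x,\tag{7}$$

where $B_{g,x}$ is invertible and linear, and $B_{f^m,x}=D_xf^m|E^a$. For $v\in V^a$,

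$$\psi_{x+v}=(\text{an invertible affine map})\circ\psi_x(v+\cdot).\tag{8}$$

*Step 1: $\psi_x$ is a homeomorphism.* By (8), injectivity follows if $\psi_x(v)=0$ implies $v=0$. If $\psi_x(v)=0$, then $y=x+v$ lies in $S(x)=H_x^{-1}(E_x^{>a})$. Triangularity gives $fS(x)=S(fx)$, and $S(z)=S(x)$ for $z\in S(x)$. So $S(x)$ is a complete submanifold tangent to $E^{>a}$.

Lift to $\mathbb R^{n+1}$, and let $P^{>a}$ be the $V^{>a}$-component of $P$. Since $f$ is close to $f_0$, the map $P^{>a}:E^{>a}\to V^{>a}$ has uniformly bounded inverse. On each lifted leaf $S$, the map $P^{>a}$ is therefore a covering, hence a diffeomorphism with uniformly Lipschitz inverse.

Now $\tilde\pi-P$ is bounded, and $\tilde\pi\tilde f^my-\tilde\pi\tilde f^mx=A^mv\in V^a$. Hence $P^{>a}(\tilde f^my-\tilde f^mx)$ is bounded, and so is the leafwise distance between these two points. As $f$ expands the leaves, $y=x$ and $v=0$.

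By compactness, $|\psi_x(v)|$ is now bounded above and away from zero for $1\le|v|\le e^{\chi_a}$. Applying (7) to powers of $f$ gives

$$C^{-1}|v|^{1/2}\le|\psi_x(v)|\le C|v|^2\qquad(|v|\ge1).\tag{9}$$

So $\psi_x$ is proper, and it is a homeomorphism by invariance of domain.

*Step 2: $\psi_x$ is linear.* This is the only step that uses the rank. Fix $\Lambda_i\subset V^a$. No homomorphism $\mathbb Z^2\to\mathbb R$ is proper, so there are distinct $L_k=L_{g_k}$ with $\log|\sigma_i(L_k)|$ bounded. Pass to a subsequence along which every $\sigma_l(L_k)$ converges in $\mathbb C\cup\{\infty\}$. The $L_k$ are distinct integer matrices of determinant $\pm1$, so $\sigma_j(L_k)\to0$ for some $j$.

Let $N\supset\Lambda_i$ be the sum of those $\Lambda_l\subset V^a$ whose limit is neither $0$ nor $\infty$. Then $L_k|N$ converges to an invertible map $L_\infty$. Moreover, $N$ consists exactly of the $v\in V^a$ for which both sequences $L_k^{\pm1}v$ are bounded. By (7) and (9),

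$$\psi_x(N)=\{z\in E^a_x:\ B_{g_k,x}z\text{ and }B_{g_k^{-1},x}z\text{ are bounded}\}.$$

This is a linear subspace, of dimension $\dim N$ by Step 1. Hence the space

$$F_x=\{\alpha\circ\psi_x|_N:\ \alpha:E^a_x\to\mathbb R\text{ affine}\}$$

has constant dimension $\dim N+1$. By (9), $x\mapsto F_x$ is a continuous map into the Grassmannian of $L^2(N,e^{-|v|^2}dv)$. Relations (7) and (8) give

$$F_{gx}=F_x\circ L_g^{-1},\qquad F_{x+v}=T_vF_x\quad(v\in N),$$

where $T_vu=u(v+\cdot)$.

Let $x\in M$ and $w\in\Lambda_j$. Along a subsequence $g_kx$ converges to a point $y$, and then $g_k(x+w)=g_kx+L_kw\to y$. Consequently

$$F_x\circ L_\infty^{-1}=F_y=F_{x+w}\circ L_\infty^{-1}.$$

So $x\mapsto F_x$ is $\Lambda_j$-invariant. By Lemma 8 it is constant on unstable leaves. In particular, $T_vF_x=F_x$ for all $v\in N$.

Composition with $A^m$ conjugates $T_v|F_x$ to $T_{A^{-m}v}|F_{f^{-m}x}$. By continuity and compactness of $M$, the distance from the latter operator to the identity tends to zero as $m\to\infty$. Hence $T_v|F_x$ is unipotent.

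It follows that $\Delta_v^{n+1}\psi_x(0)=0$ for all $x$ and all $v\in\Lambda_i$. By (8), $\Delta_v^{n+1}\psi_x=0$ on all of $V^a$. Since $\Lambda_i\subset V^a$ was arbitrary, $\psi_x$ is a polynomial of bounded degree.

Its coefficients are bounded in $x$, and $\psi_x=Df^m\circ\psi_{f^{-m}x}\circ A^{-m}$. So its homogeneous part of degree $d$ has norm $O(e^{m(\chi_a+\varepsilon-d\chi_a)})$ as $m\to\infty$. This part vanishes for $d\ge2$. Thus $\psi_x$ is a linear isomorphism.

*Step 3: $\phi^a_x$ has triangular form.* Put $\Theta_x=\psi_x^{-1}\circ H^a_x:W^u(x)\to V^a$. Then $\Theta_x(x+w)=w$ for $w\in V^a$.

Call a function $q:W^u(x)\to V^a$ *negligible* if $q(x+v)$ is a polynomial in $v^{<a}$ of degree less than $D$, for a large fixed $D\ge1$. This does not depend on the choice of $x$ in the leaf. The normal forms and the inductive hypothesis give, modulo negligible functions,

$$\Theta_{fx}\circ f\equiv A\Theta_x,\qquad\Theta_y\equiv B(x,y)\Theta_x\quad(y\in W^u(x)),$$

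with $B(x,y)$ linear. Explicitly, $B(x,y)w=\Theta_y(x+w)-\Theta_y(x)$.

This formula shows that $B(fx,fy)=AB(x,y)A^{-1}$, and that $B(x,y)\to\mathrm{id}$ uniformly as the leafwise distance from $x$ to $y$ tends to zero. Since $A$ is conformal on $V^a$,

$$\|B(x,y)-\mathrm{id}\|=\|B(f^{-m}x,f^{-m}y)-\mathrm{id}\|\longrightarrow0.$$

So $B(x,y)=\mathrm{id}$. Therefore $\Theta_y-\Theta_x$ is negligible, and

$$\Theta_x(y+w)=\Theta_x(y)+w\qquad(y\in W^u(x),\ w\in V^a).\tag{10}$$

Fix $v\in V^u$, and consider the continuous function $\Psi(y)=(\Delta_v^D\Theta_y)(y)$ on $M$. Since $\Delta_v^D$ kills negligible functions, $\Psi=\Delta_v^D\Theta_x$ on $W^u(x)$. By (10), $\Psi$ is $V^a$-invariant. By Lemma 8 it is constant on $W^u(x)$, so $\Delta_v^{D+1}\Theta_x=0$. Hence $\Theta_x(x+v)$ is a polynomial in $v$ of bounded degree.

It remains to exclude dependence on $v^{>a}$ when $a<p$. The polynomial

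$$\omega_x(v)=\Theta_x(x+v)-\Theta_x(x+v^{\le a})$$

satisfies $\omega_{fx}(Av)=A\omega_x(v)$. Its coefficients are bounded, so $|\omega_x(v)|\le C|v^{>a}|$ for $|v|\le1$. Therefore

$$|\omega_x(v)|=e^{m\chi_a}|\omega_{f^{-m}x}(A^{-m}v)|=O\big(e^{m(\chi_a-\chi_{a+1})}\big),$$

and $\omega_x=0$. With (10), this gives $\Theta_x(x+v)=v^a+\Theta_x(x+v^{<a})$. The induction is complete.

*Step 4: conclusion.* On $W^u(x)$ we have $\pi=\pi(x)+\phi_x^{-1}\circ H_x$. The inverse $\phi_x^{-1}$ is triangular, with bounded degree and continuous coefficients. So $\pi$ is uniformly smooth along $W^u$, and its leafwise derivative continuously conjugates $Df|E^u$ to $A|V^u$. Applying the argument to $f^{-1}$ gives the same statement for $W^s$.

Since $\det A=1$, the Jacobians of $f^m$ on $E^s\oplus E^u$, $m\in\mathbb Z$, are bounded above and away from zero. Volume preservation now gives (2). As $\pi$ is constant along $W^c$, it is smooth by (J). It is a submersion because $D\pi$ maps $E^s\oplus E^u$ onto $\mathbb R^n$. ∎

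## 7. Proof of Theorem B

We begin with two observations.

First, suppose there is a smooth center field, with flow $\varphi_t$. Its period on the center circles is a continuous $f$-invariant function, hence constant. Rescale the field so that it points upward and has period one. The center circles are transverse to $\Sigma=\mathbb T^n\times\{0\}$ and homotopic to vertical circles, so each meets $\Sigma$ exactly once. Thus $(x,t)\mapsto\varphi_t(x,0)$ is a diffeomorphism acting trivially on $\pi_1M$. In these coordinates

$$f(x,t)=(\bar fx,t+\rho(x)),\tag{11}$$

with $\rho:\mathbb T^n\to\mathbb R$ smooth. The bundles $E^s$ and $E^u$ descend, so $\bar f$ is Anosov. It preserves a smooth volume, which Moser's theorem lets us take to be the standard one.

Second, suppose $f$ is smoothly conjugate to $(x,t)\mapsto(Ax,t+\theta)$. Ergodicity makes $\theta$ irrational. Apply Lemma 5 to this product map, with $\pi=P$. The elements of $Z'_s$ have the form $(Lx,t+u(x,t))$, with $u$ continuous and invariant, hence constant. Conversely, all maps $(Lx,t+c)$ with $L\in\mathrm{GL}(n,\mathbb Z)$ and $LA=AL$ belong to $Z'_s$. So case 3 holds.

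**Suppose $\mathcal L$ has rank one.** Put $K=\{g_\tau:\tau\in G_r\}$. By Lemma 5, $\langle f\rangle\times K$ has finite index in $Z_r(f)$.

If $I(G_r)$ is discrete, then $G_r$ is cyclic. It contains the length function of the center circles, which induces the identity map. So $K$ is finite and case 1 holds.

If $I(G_r)$ is dense, Proposition 6 and Lemma 3 show that $K$ is a smooth circle action. Thus $Z_s(f)$ is virtually $\mathbb Z\times\mathbb T$ for $s\ge r$, and $f$ has the form (11). If $\bar f$ is smoothly conjugate to $A$ and $\rho$ is smoothly cohomologous to a constant, case 3 holds. Otherwise case 2 holds.

**Suppose $\mathcal L$ has rank at least two.** By Proposition 7, the equation

$$\iota_Y\mathrm{vol}=\pi^*(dx_1\wedge\dots\wedge dx_n)$$

defines a smooth center field $Y$. Choose $g\in Z'_r$ such that $A$ and $L=L_g$ generate a copy of $\mathbb Z^2$. After replacing $g$ by $g^2$, it preserves both forms in this equation, and hence $Y$.

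The restriction $\pi|\Sigma$ is a bijective local diffeomorphism homotopic to the identity. Using it as the base coordinate in (11), we get

$$f(x,t)=(Ax,t+\rho(x)),\qquad g(x,t)=(Lx,t+\rho'(x)),$$

with $\rho$ smooth and $\rho'$ continuous, both real-valued. Commutation says that $\rho\circ L-\rho$ and $\rho'\circ A-\rho'$ differ by a constant.

For a row vector $k\in\mathbb Z^n\setminus\{0\}$, put $c(k)=\sum_{m\in\mathbb Z}\hat\rho(kA^m)$. Sum the Fourier coefficients of the commutation relation along the $A$-orbit of $k$. The terms in $\rho'$ telescope and tend to zero, so $c(kL^{-1})=c(k)$.

Since $\mathbb Q[A]$ is a field, the vectors $kA^mL^j$ are pairwise distinct. Hence $\sum_j|c(kL^j)|\le\sum|\hat\rho|<\infty$, which forces $c(k)=0$. We may therefore set $\hat\beta(0)=0$ and

$$\hat\beta(k)=\sum_{m\ge0}\hat\rho(kA^{-m})=-\sum_{m\ge1}\hat\rho(kA^m).$$

By hyperbolicity, in one of these two sums the frequencies have size at least $C^{-1}\mu^m|k|$, with $C$ and $\mu>1$ independent of $k$. So $\hat\beta$ decays faster than any power and defines a smooth real function $\beta$. It satisfies $\beta-\beta\circ A=\rho-\theta$, where $\theta=\hat\rho(0)$.

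The map $(x,t)\mapsto(x,t+\beta(x))$ conjugates $f$ to $(x,t)\mapsto(Ax,t+\theta)$. So case 3 holds. ∎

## References

- **[AG]** S. Alinhac, P. Gérard, *Pseudo-differential Operators and the Nash–Moser Theorem*, Grad. Stud. Math. 82, AMS, 2007.
- **[AVW]** A. Avila, M. Viana, A. Wilkinson, Absolute continuity, Lyapunov exponents and rigidity I, *J. Eur. Math. Soc.* 17 (2015); II, *Ergodic Theory Dynam. Systems* 42 (2022).
- **[BF]** E. Breuillard, K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, *Ann. Inst. Fourier* 71 (2021); arXiv:1804.00748.
- **[BG]** T. Barthelmé, A. Gogolev, Centralizers of partially hyperbolic diffeomorphisms in dimension 3, arXiv:1911.05532.
- **[D]** P. Didier, Stability of accessibility, *Ergodic Theory Dynam. Systems* 23 (2003).
- **[DWX]** D. Damjanović, A. Wilkinson, D. Xu, Pathology and asymmetry: centralizer rigidity for partially hyperbolic diffeomorphisms, *Duke Math. J.* 170 (2021); arXiv:1902.05201.
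- **[GKS]** A. Gogolev, B. Kalinin, V. Sadovskaya, Center foliation rigidity for partially hyperbolic toral diffeomorphisms, arXiv:1908.03177.
- **[HPS]** M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
- **[J]** J.-L. Journé, A regularity lemma for functions of several variables, *Rev. Mat. Iberoamericana* 4 (1988).
- **[K]** B. Kalinin, Non-stationary normal forms for contracting extensions, in *A Vision for Dynamics in the 21st Century*, Cambridge Univ. Press, 2024; arXiv:2006.12662.
- **[KaK]** B. Kalinin, A. Katok, Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori, *J. Mod. Dyn.* 1 (2007).
- **[KK]** A. Katok, A. Kononenko, Cocycles' stability for partially hyperbolic systems, *Math. Res. Lett.* 3 (1996).
- **[KS1]** A. Katok, R. Spatzier, First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity, *Publ. Math. IHÉS* 79 (1994).
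- **[KS2]** A. Katok, R. Spatzier, Invariant measures for higher-rank hyperbolic abelian actions, *Ergodic Theory Dynam. Systems* 16 (1996).
- **[RW]** F. Rodriguez Hertz, Z. Wang, Global rigidity of higher rank abelian Anosov algebraic actions, *Invent. Math.* 198 (2014).
- **[S]** S. Sandfeldt, Global rigidity for some partially hyperbolic abelian actions with 1-dimensional center, arXiv:2401.00654.
- **[W]** Z. W. Wang, Local centralizer rigidity near elements of the Weyl chamber flow, arXiv:2309.07282.
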